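\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\RInd}{R\mathrm{Ind}}
\newcommand{\Db}{D^{\mathrm{b}}}
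\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\simto}{\xrightarrow{\sim}}

\begin{document}

\title[Kostant's theorem and constant term functors]{Kostant's theorem in positive characteristic, modular category $\mathcal{O}$, and constant term functors}
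\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected semisimple group in characteristic $p$ larger than the Coxeter number (with $p\neq19$ in type $\mathrm E_7$ and $p\neq31$ in type $\mathrm E_8$), and let $\n$ be the nilradical of a Borel subalgebra. We prove that the Finkelberg--Mirkovi\'c equivalence identifies the $\n$-cohomology of an arbitrary module in the principal block with the cohomology of the associated perverse sheaf along semi-infinite orbits. This determines the extension groups from simple to costandard objects in the principal block of modular category $\mathcal O$, which Riche and Situ computed under Lusztig's conjecture, without that assumption. It also determines the $\n$-cohomology of Weyl modules, and gives a cohomological meaning to the periodic $p$-Kazhdan--Lusztig polynomials. More generally, we show that the homology of the nilradical of any parabolic subalgebra corresponds to the constant term functor, and that the cohomology of line bundles on the flag variety corresponds to Wakimoto sheaves.
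\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nilpotent cohomology of representations of reductive groups}

Let $G$ be a semisimple algebraic group, $B\supset T$ a Borel subgroup and a maximal torus, and $\n$ the Lie algebra of the unipotent radical of $B$. In characteristic $0$, a theorem of Kostant~\cite{Ko} describes the $T$-module $\rH^\bullet(\n,M)$ for every finite-dimensional $G$-module $M$. Its Euler characteristic is Weyl's character formula.

In characteristic $p$, Kostant's answer remains valid for simple modules with highest weight in the lowest alcove, provided $p$ is not too small~\cite{FP,PT,UGA}. Riche and Situ~\cite{RS} recently went well beyond that alcove. They work in the category $\Mod(\g,B)$ of strongly $B$-equivariant $\g$-modules, or \emph{modular category $\mathcal O$}. There, the extension groups from a simple object to the costandard object $\nabla(\lambda)$ are the $\lambda$-weight spaces of its $\n$-cohomology. Assuming Lusztig's conjecture, they prove that in the principal block the dimensions of these groups are the coefficients of the periodic Kazhdan--Lusztig polynomials.

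That formula implies Lusztig's character formula, and the latter fails for primes that are exponentially large in the rank~\cite{Wi}. So a different answer is needed if one assumes only that $p$ exceeds the Coxeter number. One also wants an answer for Weyl modules and the other non-simple modules. The purpose of this paper is to give a single statement which covers all of these cases.

\subsection{Statement}

Let $\bk$ be an algebraic closure of $\mathbb F_p$, and let $G$ be semisimple and simply connected over $\bk$, with Coxeter number $h$. Throughout the paper we assume that
\begin{equation}\label{eqn:hyp}
p>h,\qquad p\neq19\text{ if $G$ has a factor $\mathrm E_7$},\qquad p\neq31\text{ if $G$ has a factor $\mathrm E_8$}.
\end{equation}
Let $\X=X^*(T)$, let $W_\ex=\X\rtimes W$ be the extended affine Weyl group, and let $W_\ex^+$ be the set of $x\in W_\ex$ such that $x\bullet0$ is dominant. Let $\Rep_0(G)$ be the category of finite-dimensional $G$-modules whose composition factors are among the simple modules $\sfL(x\bullet0)$, $x\in W_\ex^+$.

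Let $\check G$ be the Langlands dual group, and let $\Gr=\check G_\scO\backslash\check G_\scK$ be its affine Grassmannian, with base point $o$. The orbits $Y_x$ of an Iwahori subgroup $I$ on $\Gr$ are labelled by $W_\ex^+$. We write $\Perv(\Gr)$ for the category of perverse $\bk$-sheaves equivariant for the pro-unipotent radical of $I$. Under~\eqref{eqn:hyp}, Bezrukavnikov and Riche~\cite{BR} have constructed the equivalence
\[
\FM:\Rep_0(G)\simto\Perv(\Gr)
\]
conjectured by Finkelberg and Mirkovi\'c~\cite{FM}. It extends to bounded derived categories. For $y=t_\kappa w$ with $\kappa\in\X$ and $w\in W$, we set
\[
S_y=o\cdot\check U_\scK\cdot\dot y\subset\Gr,\qquad d(y)=\langle\kappa,2\rho^\vee\rangle-\ell(w).
\]
Here $\check U$ is a maximal unipotent subgroup of $\check G$, specified in~\S\ref{ss:notation}. The $S_y$ are the semi-infinite orbits attached to all the Borel subgroups which contain the maximal torus.

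\begin{thm}\label{thm:main}
For $M$ in $\Db\Rep_0(G)$, $y\in W_\ex$ and $m\in\Z$ there is an isomorphism
\[
\rH^m(\n,M)_{y\bullet0}\ \cong\ \rH^{m+d(y)}_c\bigl(S_y,\FM(M)\bigr),
\]
functorial in $M$. All the weights of $\rH^\bullet(\n,M)$ belong to $W_\ex\bullet0$.
\end{thm}

The theorem extends the Mirkovi\'c--Vilonen description of weight spaces~\cite{MV}, which is the case when $M$ is a Frobenius twist and $y$ is a translation. Three other cases are worth stating. Let $\sfM(\lambda)$ denote a Weyl module, and let $\IC_x$ and $\cE_x$ be the intersection cohomology complex and the indecomposable parity complex~\cite{JMW} attached to $Y_x$. The periodic $p$-Kazhdan--Lusztig polynomials ${}^p p_{y,x}$ are recalled in~\S\ref{ss:parity}.

\begin{cor}\label{cor:main}
Let $x\in W_\ex^+$ and $y\in W_\ex$.
\begin{enumerate}
\item\label{it:simple} If $x\bullet0$ is restricted, then
\[
\Ext^m_{\Mod(\g,B)}\bigl(\sfL(x\bullet0),\nabla(y\bullet0)\bigr)\cong\rH_c^{m+d(y)}(S_y,\IC_x).
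\]
\item\label{it:weyl} We have $\rH^m(\n,\sfM(x\bullet0))_{y\bullet0}\cong\rH_c^{m+\ell(x)+d(y)}(Y_x\cap S_y,\bk)$.
\item\label{it:parity} The complex of $G$-modules $E_x=\FM^{-1}(\cE_x)$ satisfies
\[
\sum_m\dim\rH^m(\n,E_x)_{y\bullet0}\cdot v^m={}^p p_{y,x}(v).
\]
\end{enumerate}
\end{cor}

Up to a twist by $p\X$, every simple object in the principal block of $\Mod(\g,B)$ occurs in~\eqref{it:simple}. If $x\bullet0$ is restricted and $p$ is large, then $E_x=\sfL(x\bullet0)$ and ${}^p p_{y,x}$ is Lusztig's periodic polynomial, so that~\eqref{it:parity} becomes the formula of~\cite{RS}. The varieties in~\eqref{it:weyl} are of finite type, and their definition does not involve $p$.

Kostant's theorem also has a parabolic form. Let $P^-$ be a parabolic subgroup containing the Borel subgroup opposite to $B$, with Levi factor $L\supset T$, and let $\fu^-$ be the Lie algebra of its unipotent radical. Let $w\in W$ be minimal in $W_Lw$. We denote by $\Rep_{w\bullet0}(L)$ the sum of the blocks of $L$ attached to the orbit $W_{L,\ex}w\bullet0$, and by $\rH_m(\fu^-,M)_w$ the component of $\rH_m(\fu^-,M)$ in this summand. On the geometric side there is a constant term functor $\CT_w$ from complexes on $\Gr$ to complexes on $\Gr_L$, see~\S\ref{ss:CT}.

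\begin{thm}\label{thm:parabolic}
There is an equivalence of abelian categories
\[
\FM_{L,w}:\Rep_{w\bullet0}(L)\simto\Perv(\Gr_L)
\]
which, for $x\in W^+_{L,\ex}$, sends the Weyl, induced and simple modules of highest weight $xw\bullet0$ to the standard, costandard and simple perverse sheaves labelled by $x$. For $M$ in $\Db\Rep_0(G)$ and $m\in\Z$ there is a functorial isomorphism
\[
\FM_{L,w}\bigl(\rH_m(\fu^-,M)_w\bigr)\ \cong\ {}^{\mathrm p}\mathcal H^{-m}\bigl(\CT_w\circ\FM(M)\bigr).
\]
\end{thm}

Both theorems rest on a description of the cohomology of line bundles on the flag variety. The Wakimoto sheaves $\cJ_y$ are defined in~\S\ref{ss:wakimoto}.

\begin{thm}\label{thm:line}
For every $y\in W_\ex$ we have $\FM\bigl(R\Gamma(G/B^-,\cO(y\bullet0))\bigr)\cong\cJ_y$.
\end{thm}

\begin{rmk}
When $\IC_x$ is not a parity complex, Corollary~\ref{cor:main}\eqref{it:simple} is a topological formula, and we do not obtain a combinatorial one. Other blocks reduce to the principal block by translation, see~\S\ref{ss:singular}, but this does not give a combinatorial formula in singular blocks either. The equivalence $\FM_{L,w}$ is constructed from $\FM$. We do not compare it with the equivalence that~\cite{BR} provides for $L$.
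\end{rmk}

\subsection{Motivation and earlier work}

The equivalence $\FM$ is constructed in an indirect way, so it is not clear what it does to the familiar functors on either side. For total cohomology this question is raised in~\cite{BFRSW}. The theorems above answer it for weight functors and constant term functors.

A second motivation comes from the program of Achar--Dhillon--Riche. They have announced an equivalence between the principal block of $\Mod(\g,B)$ and a category of semiinfinite sheaves, see~\cite[\S1.4]{ADR} and the introduction of~\cite{ADR2}. Parabolic semiinfinite sheaves are studied in~\cite{RS2}. Such an equivalence, together with a compatibility with $\FM$, should lead to another proof of Theorem~\ref{thm:main}. Our proof uses neither semiinfinite sheaves nor the Koszul duality of~\cite{RS}.

Several ideas below have a history. The duality between Wakimoto sheaves and cohomology along semi-infinite orbits is due to Arkhipov--Bezrukavnikov~\cite{AB}. The relation between Wakimoto sheaves and induction from a Borel subgroup is central to~\cite{ABG} for quantum groups, and underlies the graded modular equivalence of~\cite{AR}. The description of $\n$-homology as a fiber of the localization goes back to Beilinson--Bernstein~\cite{BB}.

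\subsection{Description of the proof}

We use only two properties of $\FM$: it respects the labels of simple objects, and it turns tensoring with a Frobenius twist into convolution.

Fix $w\in W$. Using the localization theorem of~\cite{BMR}, we show that the complexes $R\Gamma(G/B^-,\cO(t_\kappa w\bullet0))$, for $\kappa\in\X$, form a full exceptional family, and that weight spaces of nilpotent homology are the functors dual to this family. On $\Gr$, the Wakimoto sheaves $\cJ_{t_\kappa w}$ form a full exceptional family dual to hyperbolic localization. The two families correspond under $\FM$ when $\kappa$ is very dominant, because both then consist of costandard objects.

To reach an arbitrary $\kappa$, we tensor a very dominant costandard object with a Frobenius twist. This produces, on both sides at once, an object whose smallest constituent is the one labelled by $\kappa$. The main observation is that such objects determine the whole exceptional family. This proves Theorems~\ref{thm:line} and~\ref{thm:main}. For Theorem~\ref{thm:parabolic} we group the members of the family according to the cosets of the root lattice of $L$.

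\subsection{Contents}

Section~\ref{sec:bases} contains the uniqueness statement for exceptional families. Sections~\ref{sec:rep} and~\ref{sec:geom} construct the two families, and do not involve $\FM$. The three theorems are proved in Section~\ref{sec:comparison}, and Corollary~\ref{cor:main} in Section~\ref{sec:dim}.

\subsection{Notation and conventions}\label{ss:notation}

\subsubsection{Weyl groups}
Let $\Phi\supset\Phi^+$ be the roots of $G$ and of $B$. We write $\mu\preceq\lambda$ if $\lambda-\mu\in\Z_{\geq0}\Phi^+$. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots, and let $w_\circ\in W$ be the longest element. The dot action is $(t_\kappa w)\bullet\lambda=w(\lambda+\rho)-\rho+p\kappa$. The alcove
\[
A^+=\{a\in\X\otimes\mathbb R: 0<\langle a,\alpha^\vee\rangle<1\text{ for all }\alpha\in\Phi^+\}
\]
determines the simple reflections $S_\aff$ of $W_\aff=\Z\Phi\rtimes W$, the length function $\ell$ on $W_\ex$, and the subgroup $\Omega$ of elements of length $0$. For any $a\in y(A^+)$ we have
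\begin{equation}\label{eqn:d}
d(y)=\sum_{\alpha\in\Phi^+}\lfloor\langle a,\alpha^\vee\rangle\rfloor .
\end{equation}
Hence $d(ys)=d(y)\pm1$ for $s\in S_\aff$, and $d(w_\circ y)=-d(y)-\ell(w_\circ)$. An element $x$ lies in $W_\ex^+$ if and only if $x(A^+)$ is dominant, and then $d(x)=\ell(x)$.

By a Levi subgroup we mean one attached to a set of simple roots; $L=G$ is allowed. The corresponding objects for $L$ carry an index $L$. The derived subgroup of $L$ is simply connected, and since $p>h$ its root lattice has index prime to $p$ in its weight lattice.

\subsubsection{Representations}
Let $B^-=TU^-$ be opposite to $B$, and let $\n^-=\mathrm{Lie}(U^-)$. A subscript $1$ denotes a Frobenius kernel. Unless otherwise stated, complexes of modules are bounded, with finite-dimensional terms. We set
\[
\sfR(\lambda)=\RInd_{B^-}^G(\bk_\lambda)=R\Gamma(G/B^-,\cO(\lambda)),
\]
and denote by $\ev:\sfR(\lambda)\to\bk_\lambda$ the adjunction morphism. For dominant $\lambda$, Kempf's theorem and Serre duality give the induced module $\sfN(\lambda)$ and the Weyl module $\sfM(\lambda)$ as
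\begin{equation}\label{eqn:kempf}
\sfN(\lambda)=\sfR(\lambda),\qquad\sfM(\lambda)\cong\sfR(w_\circ\bullet\lambda)[\ell(w_\circ)].
\end{equation}
By the linkage principle, the $L$-modules whose composition factors have highest weights in $W_{L,\ex}\bullet\lambda$ form a direct summand $\Rep_\lambda(L)$ of the category of $L$-modules, and $\sfR_L(\lambda)$ belongs to $\Db\Rep_\lambda(L)$.

\subsubsection{Sheaves}
The group $\check G$ is defined over an algebraically closed field $\mathbb F$ of positive characteristic different from $p$, and sheaves are \'etale $\bk$-sheaves. We put $\scK=\mathbb F(\!(\varpi)\!)$ and $\scO=\mathbb F[\![\varpi]\!]$. The maximal torus $\check T$ has cocharacter lattice $\X$. Let $\check B=\check T\check U$ be the Borel subgroup whose roots are the \emph{negative} coroots of $G$, let $I\subset\check G_\scO$ be its preimage, and let $I_{\mathrm u}$ be the pro-unipotent radical of $I$. For $y=t_\kappa w$ we set $\dot y=\varpi^\kappa\dot w$.

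To the affine root subgroup $\{u_{\alpha^\vee}(c\varpi^k):c\in\mathbb F\}$ we attach the affine function $k-\langle-,\alpha^\vee\rangle$. This subgroup is contained in $\dot yI\dot y^{-1}$ if and only if the function is positive on $y(A^+)$.

For $x\in W_\ex^+$, the orbit $Y_x=o\cdot\dot xI$ is an affine space of dimension $\ell(x)$. The $!$- and $*$-extensions of $\bk_{Y_x}[\ell(x)]$ are denoted $\cM_x$ and $\cN_x$. We write $D(\Gr)$ for the $I_{\mathrm u}$-equivariant bounded derived category, which is a full subcategory of the ordinary one, and $D_I(\Gr)$ for the $I$-equivariant one. The forgetful functor $D_I(\Gr)\to D(\Gr)$ is omitted from the notation, and morphisms are always computed in $D(\Gr)$. We have $D(\Gr)\cong\Db\Perv(\Gr)$ by the argument of~\cite[\S3.3]{BGS}.

\section{Triangular bases}\label{sec:bases}

\subsection{Definition}

Let $\sfD$ be a $\bk$-linear triangulated category and $(\Lambda,\preceq)$ a poset. We write $\Hom^\bullet(A,B)=\bigoplus_i\Hom(A,B[i])$, and $\Db(\bk)$ for the bounded derived category of finite-dimensional vector spaces.

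\begin{defn}
A \emph{triangular basis} of $\sfD$ is a family of objects $J_\lambda$ and of $\bk$-linear triangulated functors $F_\lambda:\sfD\to\Db(\bk)$, indexed by $\Lambda$, such that:
\begin{enumerate}
\item[(B1)] $\Hom^\bullet(J_\lambda,J_\mu)=0$ unless $\mu\preceq\lambda$, and $\Hom^\bullet(J_\lambda,J_\lambda)=\bk$;
\item[(B2)] the $J_\lambda$ generate $\sfD$ as a triangulated category;
\item[(B3)] $F_\lambda(J_\lambda)\cong\bk$, and $F_\lambda(J_\mu)=0$ for $\mu\neq\lambda$.
\end{enumerate}
\end{defn}

Given such a basis, we set $\supp(M)=\{\lambda:F_\lambda(M)\neq0\}$. For $\Sigma\subset\Lambda$, let $\sfD_\Sigma$ be the triangulated subcategory generated by the $J_\lambda$ with $\lambda\in\Sigma$. We call $\Sigma$ an \emph{ideal} if $\mu\preceq\lambda\in\Sigma$ implies $\mu\in\Sigma$. The next lemma collects standard facts about exceptional families.

\begin{lem}\label{lem:basis}
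\begin{enumerate}
\item\label{it:triangle} If $\Sigma$ is an ideal, every $M$ fits in a functorial distinguished triangle $M_\Sigma\to M\to M^\Sigma\xrightarrow{[1]}$ with $M_\Sigma\in\sfD_\Sigma$ and $M^\Sigma\in\sfD_{\Lambda\smallsetminus\Sigma}$.
\item\label{it:filtration} The set $\supp(M)$ is finite, and $M$ is an iterated extension of the objects $F_\lambda(M)\otimes J_\lambda$, each occurring once. In particular, $M\in\sfD_\Sigma$ if and only if $\supp(M)\subset\Sigma$.
\item\label{it:projection} Let $\chi=\Sigma\smallsetminus\Sigma'$, where $\Sigma'\subset\Sigma$ are ideals. There is a functor $\pi_\chi:\sfD\to\sfD_\chi$ such that $C\cong C\circ\pi_\chi$ for every triangulated functor $C$ which kills the $J_\lambda$ with $\lambda\notin\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
The subcategories $\sfD_\Sigma$ and $\sfD_{\Lambda\smallsetminus\Sigma}$ generate $\sfD$, and there are no nonzero morphisms from the first to the second. This gives~\eqref{it:triangle}.

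An object $M$ lies in the subcategory generated by finitely many $J_\lambda$. Applying~\eqref{it:triangle} repeatedly in that subcategory, we write $M$ as an iterated extension of objects $V_\lambda\otimes J_\lambda$ with $V_\lambda\in\Db(\bk)$, one for each $\lambda$. By (B3) we have $V_\lambda\cong F_\lambda(M)$, which proves~\eqref{it:filtration}.

For~\eqref{it:projection}, set $\pi_\chi(M)=(M_\Sigma)^{\Sigma'}$. The functor $C$ inverts both morphisms in $M\leftarrow M_\Sigma\to\pi_\chi(M)$.
\end{proof}

\subsection{A uniqueness statement}

We say that an object $P$ \emph{starts at $\mu$} if $F_\mu(P)\cong\bk$ and $\supp(P)\subset\{\lambda:\lambda\succeq\mu\}$.

\begin{prop}\label{prop:unique}
Let $(J_\lambda,F_\lambda)$ and $(J'_\lambda,F'_\lambda)$ be triangular bases of $\sfD$ for the same poset. Assume that for each $\mu$ there is an object $P_\mu$ which starts at $\mu$ for both bases. Then for every $\lambda$ we have $J_\lambda\cong J'_\lambda$, and the functors $\rH^\bullet\circ F_\lambda$ and $\rH^\bullet\circ F'_\lambda$ are isomorphic.
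\end{prop}

\begin{proof}
Suppose that $\supp(M)$ contains no element $\lambda\succ\mu$. Filter $M$ and $P_\mu$ as in Lemma~\ref{lem:basis}\eqref{it:filtration}. A pair of pieces with labels $\lambda\in\supp(M)$ and $\lambda'\in\supp(P_\mu)$ can contribute to $\Hom^\bullet(M,P_\mu)$ only if $\lambda\succeq\lambda'\succeq\mu$, that is, only if $\lambda=\lambda'=\mu$. Hence
\begin{equation}\label{eqn:test}
\Hom^\bullet(M,P_\mu)\cong\Hom^\bullet(F_\mu(M),\bk).
\end{equation}

For arbitrary $M$, let $\Xi(M)=\{\mu:\Hom^\bullet(M,P_\mu)\neq0\}$. By~\eqref{eqn:test}, this set contains the maximal elements of $\supp(M)$, and each of its elements is bounded above by an element of $\supp(M)$. So for an ideal $\Sigma$ we have $M\in\sfD_\Sigma$ if and only if $\Xi(M)\subset\Sigma$. The same holds for the second basis. Therefore $\sfD_\Sigma=\sfD'_\Sigma$ for every ideal $\Sigma$.

In particular $J'_\lambda\in\sfD_{\preceq\lambda}$. Applying~\eqref{eqn:test} to $\Hom^\bullet(J'_\lambda,P_\lambda)$ for each of the two bases, we find that $F_\lambda(J'_\lambda)\cong\bk$. So there is a distinguished triangle
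\[
A\to J'_\lambda\to J_\lambda\xrightarrow{[1]}\qquad\text{with }A\in\sfD_{\prec\lambda}=\sfD'_{\prec\lambda}.
\]
By (B1) for both bases, $\Hom^\bullet(A,J_\lambda)=\Hom^\bullet(A,J'_\lambda)=0$. Thus $\Hom(A,A)=0$, and $J'_\lambda\cong J_\lambda$.

Both $F_\lambda$ and $F'_\lambda$ now kill $J_\mu$ for $\mu\neq\lambda$ and send $J_\lambda$ to $\bk$. By Lemma~\ref{lem:basis}\eqref{it:projection}, the cohomology of each of them is isomorphic to $\Hom^\bullet(J_\lambda,\pi_{\{\lambda\}}(-))$.
\end{proof}

\section{Nilpotent homology and line bundles}\label{sec:rep}

In this section $L$ is a Levi subgroup of $G$, and only the assumption $p>h$ is used.

\subsection{Lie algebra homology and cohomology of the Borel subgroup}

For a complex $E$ of $B_L^-$-modules, let $C(\n_L^-,E)=\bigwedge\n_L^-\otimes E$ be the Chevalley--Eilenberg complex, with $\bigwedge^j\n_L^-$ in degree $-j$. For $\xi\in\X$ we denote its $\xi$-weight space by $\sfK^L_\xi(E)$, so that
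\[
\rH^{-m}(\sfK^L_\xi(E))=\rH_m(\n_L^-,E)_\xi .
\]
We omit the superscript when $L=G$. Note that $\sfK^L_\xi(\bk_\xi)=\bk$.

\begin{lem}\label{lem:extremal}
Let $\xi,\lambda\in\X$.
\begin{enumerate}
\item\label{it:extremal} Let $E$ be a complex of $B_L^-$-modules such that $\sfK^L_{\xi+p\gamma}(E)$ is acyclic for all $\gamma\succ_L0$. Then $\sfK_\xi^L$ induces an isomorphism
\[
\Hom^\bullet_{B_L^-}(E,\bk_\xi)\simto\Hom^\bullet(\sfK^L_\xi(E),\bk).
\]
\item\label{it:CO} If $E\in\Db\Rep_\lambda(L)$ and $\xi\notin W_{L,\ex}\bullet\lambda$, then $\sfK^L_\xi(E)$ is acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
We drop the index $L$ from $B_L^-$, $U_L^-$, $\n_L^-$, $\Phi_L$, $\sfK^L$ and $\preceq_L$. Set $Y=E^*\otimes\bk_\xi$. Then $\rH^\bullet(\n^-,Y)_{-\eta}$ is dual to the cohomology of $\sfK_{\xi+\eta}(E)$, and the map in~\eqref{it:extremal} is the restriction map $\rH^\bullet(B^-,Y)\to\rH^\bullet(\n^-,Y)_0$.

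Let $\cU_0(\n^-)$ be the restricted enveloping algebra. Since $\cU(\n^-)$ is free over its Frobenius center, the Koszul complex shows that the homology groups of $\cU_0(\n^-)\otimes^{\mathbb L}_{\cU(\n^-)}\bk$ are the trivial $\n^-$-modules $(\bigwedge^j\n^-)^{(1)}$. We obtain a spectral sequence of $T$-modules
\begin{equation}\label{eqn:ss}
E_2^{i,j}=\rH^i(U_1^-,Y)\otimes\bigl({\textstyle\bigwedge^j}(\n^-)^*\bigr)^{(1)}\ \Longrightarrow\ \rH^{i+j}(\n^-,Y).
\end{equation}
For $j>0$, the weights of the second factor have the form $p\beta$ with $\beta\succ0$.

\eqref{it:extremal} Each weight of $\rH^\bullet(U_1^-,Y)$ is the sum of a weight of $Y$ and an element of $\Z_{\geq0}\Phi^+$. So there are only finitely many $\gamma\succ0$ with $\rH^\bullet(U_1^-,Y)_{-p\gamma}\neq0$. Suppose there is one, and choose it maximal. In weight $-p\gamma$, the spectral sequence~\eqref{eqn:ss} is then concentrated in the row $j=0$. Thus $\rH^\bullet(\n^-,Y)_{-p\gamma}\neq0$, contrary to the assumption. We conclude that
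\begin{equation}\label{eqn:vanishing}
\rH^\bullet(U_1^-,Y)_{-p\gamma}=0\qquad\text{for all }\gamma\succ0.
\end{equation}
By~\eqref{eqn:ss} again, restriction gives an isomorphism $\rH^\bullet(U_1^-,Y)_0\simto\rH^\bullet(\n^-,Y)_0$.

Next, consider the spectral sequence
\[
\rH^i\bigl(U^-/U_1^-,\rH^j(U_1^-,Y)\bigr)^T\ \Longrightarrow\ \rH^{i+j}(B^-,Y).
\]
The weights of the augmentation ideal of $\cO(U^-/U_1^-)$ have the form $p\gamma$ with $\gamma\succ0$. By~\eqref{eqn:vanishing}, the weight $0$ part of the normalized Hochschild complex which computes the left-hand side is concentrated in degree $i=0$. Hence $\rH^\bullet(B^-,Y)\simto\rH^\bullet(U_1^-,Y)_0$, as required.

\eqref{it:CO} If $\sfK_\xi(E)$ is not acyclic, then by~\eqref{eqn:ss} some weight of $\rH^\bullet(U_1^-,Y)$ lies in $p\X$. So for some $\kappa\in\X$ we have
\[
\Hom^\bullet_{L_1T}\bigl(E,\mathrm{Ind}_{B_1^-T}^{L_1T}(\bk_{\xi+p\kappa})\bigr)=\Hom^\bullet_{B_1^-T}(E,\bk_{\xi+p\kappa})\neq0 .
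\]
The linkage principle for $L_1T$-modules~\cite[II.9.15, II.9.22]{Jan} then gives $\xi\in W_{L,\ex}\bullet\lambda$.
\end{proof}

\subsection{Line bundles form a triangular basis}

\begin{prop}\label{prop:fiber}
Let $\lambda\in W_\ex\bullet0$.
\begin{enumerate}
\item\label{it:dual} The morphism $\sfK_\lambda^L(\ev):\sfK^L_\lambda(\sfR_L(\lambda))\to\bk$ is an isomorphism, and $\sfK^L_{\lambda+p\kappa}(\sfR_L(\lambda))=0$ for $\kappa\neq0$.
\item\label{it:conservative} If $M\in\Db\Rep_\lambda(L)$ satisfies $\sfK^L_{\lambda+p\kappa}(M)=0$ for all $\kappa\in\X$, then $M=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathfrak l'\supset\mathfrak t'$ be the Lie algebras of the derived subgroup of $L$ and of its intersection with $T$. On $L/B_L^-$ we have the sheaf $\widetilde{\mathcal D}$ of~\cite[\S3.1]{BMR}. It is the quotient of $\cO\otimes\cU(\mathfrak l')$ by the ideal generated by the bundle of nilradicals, and it contains $\mathrm S(\mathfrak t')$ as a central subalgebra. Set $\Loc(M)=\widetilde{\mathcal D}\otimes^{\mathbb L}_{\cU(\mathfrak l')}M$.

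The weight $\lambda$ has trivial stabilizer in $W_\aff$. As the index of the root lattice is prime to $p$, its differential on $\mathfrak t'$ has trivial stabilizer in $W_L$. So the localization theorem~\cite[Theorem~3.2 and~\S3.3]{BMR} applies, and says the following. For a bounded complex $M$ of finitely generated modules with the generalized Harish-Chandra character of $\lambda$, the complex $\Loc(M)$ splits according to the generalized eigenvalues of $\mathfrak t'$. Let $\Loc^\lambda(M)$ be the summand for the eigenvalue by which $\mathfrak t'$ acts on $\cO(\lambda)$. Then $\Loc^\lambda$ is left adjoint and quasi-inverse to $R\Gamma$.

The sheaf $\widetilde{\mathcal D}$ is flat over $\cO$, and its fiber at the base point is $\cU(\mathfrak l')/\n_L^-\cU(\mathfrak l')$. So the derived fiber of $\Loc(M)$ at that point is $C(\n_L^-,M)$, with its natural action of $\mathfrak t'$. For $M\in\Db\Rep_\lambda(L)$, the derived fiber of $\Loc^\lambda(M)$ is therefore the sum of the $\sfK_\xi^L(M)$ over the weights $\xi$ which have the same differential as $\lambda$ on $\mathfrak t'$. By Lemma~\ref{lem:extremal}\eqref{it:CO} and the triviality of the stabilizer, this sum is
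\[
\bigoplus_{\kappa\in\X}\sfK^L_{\lambda+p\kappa}(M).
\]

The counit $\Loc^\lambda(R\Gamma(\cO(\lambda)))\to\cO(\lambda)$ is an isomorphism, and on fibers it is induced by evaluation of sections. This proves~\eqref{it:dual}.

In the setting of~\eqref{it:conservative}, the derived fiber of $\Loc^\lambda(M)$ at the base point vanishes. Since $L$ acts on $M$, so does its derived fiber at every closed point. Now $\Loc(M)$ has $\cO$-coherent cohomology, being computed by the Chevalley--Eilenberg complex of the bundle of nilradicals with coefficients in $M$. Hence $\Loc^\lambda(M)=0$, and $M=0$.
\end{proof}

\begin{prop}\label{prop:rep-basis}
For $\lambda\in W_\ex\bullet0$, the pairs $(\sfR_L(\lambda+p\kappa),\sfK^L_{\lambda+p\kappa})$ with $\kappa\in\X$ form a triangular basis of $\Db\Rep_\lambda(L)$ for the poset $(\X,\preceq_L)$.
\end{prop}

\begin{proof}
Write $J_\kappa$ and $F_\kappa$ for these objects and functors. Condition (B3) is Proposition~\ref{prop:fiber}\eqref{it:dual}. Suppose that $F_{\kappa'}(M)=0$ for all $\kappa'\succ_L\kappa$. By Frobenius reciprocity, Lemma~\ref{lem:extremal}\eqref{it:extremal} and Proposition~\ref{prop:fiber}\eqref{it:dual}, the functor $F_\kappa$ then induces an isomorphism
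\begin{equation}\label{eqn:top}
\Hom^\bullet(M,J_\kappa)\simto\Hom^\bullet(F_\kappa(M),F_\kappa(J_\kappa)).
\end{equation}
Taking for $M$ a member of the family, we obtain (B1).

We prove (B2) by induction on the number of $\kappa$ such that $F_\kappa(M)\neq0$, which is finite. If there is none, then $M=0$ by Proposition~\ref{prop:fiber}\eqref{it:conservative}. Otherwise choose a maximal such $\kappa$. By~\eqref{eqn:top} there is a morphism $M\to F_\kappa(M)\otimes J_\kappa$ which is inverted by $F_\kappa$. The induction hypothesis applies to its cone.
\end{proof}

\subsection{Parabolic induction}\label{ss:rep-parabolic}

Let $P^-=LB^-$, let $\fu^-$ be the Lie algebra of its unipotent radical, and let $w\in W$ be minimal in $W_Lw$. We write $\RInd$ for $\RInd_{P^-}^G$, regarding $L$-modules as $P^-$-modules. Since $\RInd(\sfR_L(\lambda))=\sfR(\lambda)$, Proposition~\ref{prop:rep-basis} shows that this functor sends $\Db\Rep_{w\bullet0}(L)$ into $\Db\Rep_0(G)$. In the other direction, let
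\[
\mathsf C_w:\Db\Rep_0(G)\to\Db\Rep_{w\bullet0}(L)
\]
send $M$ to the component in $\Rep_{w\bullet0}(L)$ of the complex of $L$-modules $C(\fu^-,M)$.

By the linkage principle we have
\[
\Rep_{w\bullet0}(L)=\bigoplus_{\chi\in\X/\Z\Phi_L}\Rep_{w\bullet0}^\chi(L),
\]
where the summand $\chi$ is attached to the $W_{L,\aff}$-orbit of $t_\kappa w\bullet0$, for any $\kappa\in\chi$. Let $\mathsf C_w^\chi$ be the corresponding summand of $\mathsf C_w$. Let $\sfD_\chi\subset\Db\Rep_0(G)$ be generated by the $\sfR(t_\kappa w\bullet0)$ with $\kappa\in\chi$.

\begin{prop}\label{prop:rep-parabolic}
We have $\mathsf C_w\circ\RInd\cong\mathrm{id}$. For each $\chi$, the functor $\RInd$ restricts to an equivalence $\Db\Rep^\chi_{w\bullet0}(L)\simto\sfD_\chi$.
\end{prop}

\begin{proof}
Since $\n^-=\n_L^-\ltimes\fu^-$, we have $C(\n^-,M)=C(\n_L^-,C(\fu^-,M))$. With Lemma~\ref{lem:extremal}\eqref{it:CO}, this gives
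\begin{equation}\label{eqn:transitive}
\sfK^L_\xi\circ\mathsf C_w\cong\sfK_\xi\qquad\text{for }\xi\in W_{L,\ex}w\bullet0.
\end{equation}
The adjunction morphism $\RInd(E)\to E$ and the augmentation $C(\fu^-,E)\to E$ define a natural morphism $\mathsf C_w(\RInd(E))\to E$. It suffices to prove that it is invertible for $E=\sfR_L(\lambda)$ with $\lambda\in w\bullet0+p\X$. In this case each $\sfK^L_{\lambda+p\kappa}$ inverts it, by~\eqref{eqn:transitive} and Proposition~\ref{prop:fiber}\eqref{it:dual} for $G$ and for $L$. Proposition~\ref{prop:fiber}\eqref{it:conservative} now gives the first claim.

It follows that $\RInd$ is faithful. Let $E\in\Db\Rep^\chi_{w\bullet0}(L)$, and let $\xi=t_\kappa w\bullet0$ with $\kappa\in\chi$. The objects $\sfR_L(\xi)$ generate $\Db\Rep^\chi_{w\bullet0}(L)$. So it remains to show that $\Hom_L^i(E,\sfR_L(\xi))$ and $\Hom_G^i(\RInd(E),\sfR(\xi))$ have the same finite dimension for all $i$.

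The weights of $E$ lie in $\xi+\Z\Phi_L$. Hence, for $j>0$, no weight of $\bigwedge\n_L^-\otimes\bigwedge^j\fu^-\otimes E$ is $\succeq\xi$. This shows that $\sfK_{\xi+p\gamma}(E)=\sfK^L_{\xi+p\gamma}(E)$ for all $\gamma\succeq0$. By~\eqref{eqn:transitive} and the first claim, the cone of $\RInd(E)\to E$ is therefore killed by $\sfK_{\xi+p\gamma}$ for all $\gamma\succeq0$. Applying Lemma~\ref{lem:extremal}\eqref{it:extremal} to this cone, we find that
\[
\Hom^\bullet_G(\RInd(E),\sfR(\xi))=\Hom^\bullet_{B^-}(\RInd(E),\bk_\xi)\cong\Hom^\bullet_{B^-}(E,\bk_\xi).
\]
For the same reason of weights, the Hochschild complexes of $U^-$ and of $U_L^-$ with coefficients in $E^*\otimes\bk_\xi$ have the same $T$-invariants. So the last space is $\Hom^\bullet_{B_L^-}(E,\bk_\xi)=\Hom_L^\bullet(E,\sfR_L(\xi))$.
\end{proof}

\section{Semi-infinite orbits and Wakimoto sheaves}\label{sec:geom}

The statements of~\S\S\ref{ss:orbits}--\ref{ss:wakimoto} are variants of results in~\cite{AB}. We include proofs because we need them for all Weyl chambers, and in $D(\Gr)$ rather than $D_I(\Gr)$. Semisimplicity is not used, so these statements also hold for $\Gr_L$.

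\subsection{Semi-infinite orbits}\label{ss:orbits}

Fix $w\in W$. The subsets $S_{t_\kappa w}$ are the translates by $\dot w$ of the $\check U_\scK$-orbits. By~\cite[\S3]{MV}, they are locally closed and partition $\Gr$, only finitely many of them meet a given subvariety of finite type, and
\begin{equation}\label{eqn:closure}
\overline{S_{t_\kappa w}}=\bigcup_{\mu\preceq\kappa}S_{t_\mu w}.
\end{equation}
For $x\in W_\ex^+$, the Iwahori decomposition gives $\dot xI\dot x^{-1}\subset\check G_\scO\cdot\check U_\scK$. Hence
\begin{equation}\label{eqn:contained}
Y_x\subset S_x\qquad\text{for }x\in W_\ex^+.
\end{equation}

Let $\sigma_y:S_y\to\Gr$ be the inclusion. We define $\sfF_y:D(\Gr)\to\Db(\bk)$ by
\[
\sfF_y(\cF)=R\Gamma(S_y,\sigma_y^!\cF)[-d(y)].
\]
The sets $S_y$ and $S_{w_\circ y}$ are the attracting and repelling sets of $o\cdot\dot y$ for a regular cocharacter of $\check T$. Braden's natural morphism $R\Gamma(S_{w_\circ y},\sigma_{w_\circ y}^!\cF)\to R\Gamma_c(S_y,\cF)$ is invertible for $\check T$-equivariant $\cF$, see~\cite[Theorem~1]{Bra}. Such objects generate $D(\Gr)$. So for all $\cF\in D(\Gr)$ we have
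\begin{equation}\label{eqn:braden}
\sfF_{w_\circ y}(\cF)\cong R\Gamma_c(S_y,\cF)[d(y)+\ell(w_\circ)].
\end{equation}

\subsection{Intertwining functors}

For $z\in W_\ex$, let $j_{z!}$ and $j_{z*}$ be the standard and costandard $I$-equivariant perverse sheaves on the affine flag variety. They act on $D_I(\Gr)$ by convolution on the right. We use the following standard facts (see~\cite{AB}; the proofs do not depend on the coefficients):
\begin{itemize}
\item $j_{z*}$ is invertible, with inverse $j_{z^{-1}!}$;
\item $j_{z*}\star j_{z'*}\cong j_{zz'*}$ if $\ell(zz')=\ell(z)+\ell(z')$;
\item $\IC_e\star j_{x*}\cong\cN_x$ for $x\in W_\ex^+$.
\end{itemize}

\begin{lem}\label{lem:intertwine}
Let $\cF,\cG\in D_I(\Gr)$ and $y,z\in W_\ex$.
\begin{enumerate}
\item\label{it:shift} If $d(yz)=d(y)+\ell(z)$, then $\sfF_{yz}(\cF\star j_{z*})\cong\sfF_y(\cF)$.
\item\label{it:hom} We have $\Hom^\bullet(\cF\star j_{z*},\cG\star j_{z*})\cong\Hom^\bullet(\cF,\cG)$ in $D(\Gr)$.
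\end{enumerate}
\end{lem}

\begin{proof}
For $z\in\Omega$, convolution is translation by $\dot z$, and both claims are clear. In~\eqref{it:shift}, the function $d$ must increase at each simple reflection in a reduced expression of $z$. So in both claims we may assume that $z=s\in S_\aff$. Let $U_s\subset I_{\mathrm u}$ be the corresponding root subgroup, and consider
\[
a:\Gr\times U_s\to\Gr,\qquad(g,u)\mapsto g\dot su.
\]
In $D(\Gr)$ we have $\cF\star j_{s*}=a_*(\cF\boxtimes\bk[1])$ and $\cF\star j_{s!}=a_!(\cF\boxtimes\bk[1])$.

\eqref{it:shift} The conjugate of $U_s$ by $\dot y\dot s$ is attached to an affine function which is positive on $ys(A^+)$ and negative on $y(A^+)$. Since $d(ys)>d(y)$, this function is $k-\langle-,\alpha^\vee\rangle$ with $\alpha$ negative. So this conjugate lies in $\check U_\scK$, and $S_{ys}$ is stable under $U_s$. Thus $a^{-1}(S_{ys})=S_y\times U_s$, and base change gives
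\[
R\Gamma\bigl(S_{ys},\sigma_{ys}^!(\cF\star j_{s*})\bigr)\cong R\Gamma(S_y,\sigma_y^!\cF)[1].
\]

\eqref{it:hom} Let $\mathcal H\in D_I(\Gr)$, and write $\mathcal H\dot s$ for its translate by $\dot s$. The map $a$ is smooth of relative dimension $1$, and $\mathcal H$ and $\cG$ are $U_s$-equivariant. By adjunction we get
\begin{align*}
\Hom^\bullet(\mathcal H,\cG\star j_{s*})&\cong\Hom^\bullet(\mathcal H,\cG\dot s[1]),\\
\Hom^\bullet(\mathcal H\star j_{s!},\cG)&\cong\Hom^\bullet(\mathcal H\dot s,\cG[1]),
\end{align*}
where the right-hand sides are computed in the ordinary derived category. They are isomorphic because $\dot s^2\in\check T$. Now take $\mathcal H=\cF\star j_{s*}$.
\end{proof}

\subsection{Wakimoto sheaves form a triangular basis}\label{ss:wakimoto}

Fix $w\in W$. For dominant $\nu\in\X$, set $z_\nu=w^{-1}t_\nu w$. Then $\ell(z_\nu)=\langle\nu,2\rho^\vee\rangle$, and for $y=t_\kappa w$ we have
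\begin{equation}\label{eqn:znu}
yz_\nu=t_\nu y,\qquad d(yz_\nu)=d(y)+\ell(z_\nu).
\end{equation}
Choose $\nu$ so that $t_\nu y\in W_\ex^+$, and define the \emph{Wakimoto sheaf}
\[
\cJ_y=\cN_{t_\nu y}\star j_{z_\nu^{-1}!}.
\]
By additivity of lengths, this complex does not depend on $\nu$. In particular $\cJ_x=\cN_x$ for $x\in W_\ex^+$. In general $\cJ_y$ is not perverse.

\begin{prop}\label{prop:geom-basis}
For each $w\in W$, the pairs $(\cJ_{t_\kappa w},\sfF_{t_\kappa w})$ with $\kappa\in\X$ form a triangular basis of $D(\Gr)$ for the poset $(\X,\preceq)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:intertwine} and~\eqref{eqn:znu}, it suffices to check (B1) and (B3) for elements $x=t_\kappa w$ and $y=t_\mu w$ of $W_\ex^+$. We have $\Hom^\bullet(\cN_x,\cN_x)=\bk$. If $\Hom^\bullet(\cN_x,\cN_y)\neq0$, then $Y_y\subset\overline{Y_x}$, so $\mu\preceq\kappa$ by~\eqref{eqn:closure} and~\eqref{eqn:contained}. This is (B1). By~\eqref{eqn:contained}, the intersection $S_y\cap Y_x$ is $Y_x$ if $y=x$ and is empty otherwise. Base change then gives (B3).

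For (B2), it is enough to treat an object $\cF$ of $D_I(\Gr)$, since such objects generate $D(\Gr)$. Let $Z$ be its support. It meets $S_y$ for finitely many $y$ of the form $t_\kappa w$. For $r$ large, the group $\check U_r=\varpi^{2r\rho}\check U_\scO\varpi^{-2r\rho}$ satisfies $Z\cap S_y\subset o\cdot\check U_r\dot y$ for all these $y$. Choose $\nu$ so dominant that, for all these $y$, the element $x=t_\nu y$ lies in $W_\ex^+$ and $\check U_r\subset\dot xI\dot x^{-1}$. Then $(Z\cap S_y)\cdot\dot z_\nu\subset Y_{t_\nu y}$. Hence $Z\cdot\dot z_\nu I$ is a union of orbits $Y_{t_\nu y}$.

By base change, the $!$-restriction of $\cF\star j_{z_\nu*}$ to any other orbit vanishes. So $\cF\star j_{z_\nu*}$ lies in the triangulated subcategory of $D_I(\Gr)$ generated by the objects $\cN_{t_\nu y}$. Convolving with $j_{z_\nu^{-1}!}$, we see that $\cF$ lies in the subcategory generated by the $\cJ_y$.
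\end{proof}

\begin{lem}\label{lem:standard}
For $x\in W_\ex^+$ we have $\cM_x\cong\cJ_{w_\circ x}[\ell(w_\circ)]$.
\end{lem}

\begin{proof}
By~\eqref{eqn:braden} and~\eqref{eqn:contained}, the complex $\sfF_{w_\circ t_\kappa x}(\cM_x)$ vanishes for $\kappa\neq0$. For $\kappa=0$ it is $R\Gamma_c(Y_x,\bk)[2\ell(x)+\ell(w_\circ)]=\bk[\ell(w_\circ)]$. Now apply Lemma~\ref{lem:basis}\eqref{it:filtration} to the triangular basis which contains $\cJ_{w_\circ x}$.
\end{proof}

In the next lemma, $\IC_{t_\nu}$ is regarded as an object of the Satake category, acting by convolution on the left.

\begin{lem}\label{lem:geom-test}
Let $w\in W$ and $\mu\in\X$, and let $\nu$ be a dominant weight such that $x=t_{\mu-w_\circ\nu}w$ lies in $W_\ex^+$. Then $\IC_{t_\nu}\star\cN_x$ starts at $\mu$ for the basis of Proposition~\ref{prop:geom-basis}.
\end{lem}

\begin{proof}
By associativity, this object is the right convolution $\IC_{t_\nu}\star j_{x*}$. For $\eta\in\X$ we have $d(t_\eta x)=d(t_\eta)+\ell(x)$, so Lemma~\ref{lem:intertwine}\eqref{it:shift} gives
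\[
\sfF_{t_\eta x}(\IC_{t_\nu}\star\cN_x)\cong\sfF_{t_\eta}(\IC_{t_\nu}).
\]
By~\cite[Theorem~3.2 and its proof]{MV}, the support of $\IC_{t_\nu}$ meets $S_{t_\eta}$ only if $\eta\succeq w_\circ\nu$. For $\eta=w_\circ\nu$ the intersection is a single point of the open $\check G_\scO$-orbit. This orbit is smooth of dimension $\langle\nu,2\rho^\vee\rangle=-d(t_{w_\circ\nu})$, so $\sfF_{t_{w_\circ\nu}}(\IC_{t_\nu})\cong\bk$.
\end{proof}

\subsection{Constant term functors}\label{ss:CT}

Let $L$ and $w$ be as in~\S\ref{ss:rep-parabolic}, and let $\check P\supset\check B$ be the parabolic subgroup whose Levi factor $\check L$ is dual to $L$. Consider the diagram
\[
\Gr\xleftarrow{\ i_w\ }\check P_\scO\backslash\check P_\scK\xrightarrow{\ q\ }\Gr_L,
\]
where $q$ is the projection and $i_w$ is the natural map followed by translation by $\dot w$. The components of $\Gr_L$ are indexed by $\X/\Z\Phi_L$. On the component $\chi=\kappa+\Z\Phi_L$ we set
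\[
\CT^\chi_w(\cF)=q_*i_w^!\cF\,[\ell(w)-\langle\kappa,2\rho^\vee-2\rho_L^\vee\rangle],
\]
and we put $\CT_w=\bigoplus_\chi\CT_w^\chi$. Minimality of $w$ means that $w(A^+)\subset A_L^+$. So $\dot w^{-1}I_{L,\mathrm u}\dot w\subset I_{\mathrm u}$, and $\CT_w$ sends $D(\Gr)$ to $D(\Gr_L)$.

\begin{lem}\label{lem:CT}
For $x\in W_{L,\ex}$ we have $\sfF^L_x\circ\CT_w\cong\sfF_{xw}$ and $\CT_w(\cJ_{xw})\cong\cJ^L_x$.
\end{lem}

\begin{proof}
Write $x=t_\kappa u$ with $u\in W_L$. In the formula~\eqref{eqn:d} for $d(xw)$, the roots of $L$ contribute $d_L(x)$. The other positive roots are permuted by $W_L$, so they contribute $\langle\kappa,2\rho^\vee-2\rho_L^\vee\rangle-\ell(w)$. The map $i_w$ identifies $q^{-1}(S_x^L)$ with $S_{xw}$, and the first claim follows by base change.

Consequently $\sfF^L_{t_\mu u}(\CT_w(\cJ_{xw}))$ is $\bk$ for $\mu=\kappa$ and vanishes otherwise. The second claim follows from Proposition~\ref{prop:geom-basis} for $L$ and Lemma~\ref{lem:basis}\eqref{it:filtration}.
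\end{proof}

\section{Comparison of the two sides}\label{sec:comparison}

\subsection{The Finkelberg--Mirkovi\'c equivalence}

We need the following part of the result of Bezrukavnikov--Riche.

\begin{thm}[{\cite[\S1.6 and \S11]{BR}}]\label{thm:FM}
Under~\eqref{eqn:hyp}, there is a $\bk$-linear equivalence $\FM:\Rep_0(G)\simto\Perv(\Gr)$ such that $\FM(\sfL(x\bullet0))\cong\IC_x$ for $x\in W_\ex^+$, and
\[
\FM(\sfL(p\nu)\otimes M)\cong\IC_{t_\nu}\star\FM(M)
\]
for all dominant $\nu$ and all $M\in\Rep_0(G)$.
\end{thm}

On $W_\ex^+$, the dominance order on the weights $x\bullet0$ refines the Bruhat order. Both categories are therefore highest weight categories for the former order. Standard and costandard objects are determined by the order, so
\[
\FM(\sfM(x\bullet0))\cong\cM_x,\qquad\FM(\sfN(x\bullet0))\cong\cN_x .
\]
We also write $\FM$ for the induced equivalence $\Db\Rep_0(G)\simto D(\Gr)$.

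\subsection{The case of the Borel subgroup}

\begin{proof}[Proof of Theorems~\ref{thm:line} and~\ref{thm:main}]
Fix $w\in W$. By Propositions~\ref{prop:rep-basis} and~\ref{prop:geom-basis}, the category $D(\Gr)$ has two triangular bases for the poset $(\X,\preceq)$:
\[
\bigl(\FM(\sfR(t_\kappa w\bullet0)),\ \sfK_{t_\kappa w\bullet0}\circ\FM^{-1}\bigr)_{\kappa\in\X}
\qquad\text{and}\qquad(\cJ_{t_\kappa w},\sfF_{t_\kappa w})_{\kappa\in\X}.
\]

Given $\mu\in\X$, choose a dominant $\nu$ such that $x=t_{\mu-w_\circ\nu}w$ lies in $W_\ex^+$, and consider the module $Q=\sfL(p\nu)\otimes\sfN(x\bullet0)$. The Lie algebra $\n^-$ acts trivially on $\sfL(p\nu)=\sfL(\nu)^{(1)}$. So Proposition~\ref{prop:fiber}\eqref{it:dual} gives
\[
\sfK_{t_\eta x\bullet0}(Q)\cong\sfL(p\nu)_{p\eta}\qquad\text{for all }\eta\in\X .
\]
The lowest weight of $\sfL(\nu)$ is $w_\circ\nu$, with multiplicity one. Hence $\FM(Q)$ starts at $\mu$ for the first basis. By Theorem~\ref{thm:FM} we have $\FM(Q)\cong\IC_{t_\nu}\star\cN_x$, which starts at $\mu$ for the second basis by Lemma~\ref{lem:geom-test}.

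Proposition~\ref{prop:unique} therefore applies. Letting $w$ vary, we obtain Theorem~\ref{thm:line}, together with functorial isomorphisms
\begin{equation}\label{eqn:homology}
\rH^\bullet(\sfK_{y\bullet0}(M))\cong\rH^\bullet(\sfF_y(\FM(M)))\qquad\text{for all }y\in W_\ex .
\end{equation}

It remains to pass from homology to cohomology. Conjugation by $\dot w_\circ$ and Poincar\'e duality for the nilpotent Lie algebra $\n^-$ give, for $\xi\in\X$,
\begin{equation}\label{eqn:poincare}
\rH^m(\n,M)_\xi\cong\rH^m(\n^-,M)_{w_\circ\xi}\cong\rH^{m-\ell(w_\circ)}(\sfK_{w_\circ\bullet\xi}(M)).
\end{equation}
By Lemma~\ref{lem:extremal}\eqref{it:CO}, this space vanishes unless $\xi=y\bullet0$ for some $y\in W_\ex$. In that case~\eqref{eqn:homology} and~\eqref{eqn:braden} identify it with
\[
\rH^{m-\ell(w_\circ)}(\sfF_{w_\circ y}(\FM(M)))\cong\rH_c^{m+d(y)}(S_y,\FM(M)).\qedhere
\]
\end{proof}

\subsection{The parabolic case}

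\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
We consider the functor
\[
\Psi=\CT_w\circ\FM\circ\RInd:\Db\Rep_{w\bullet0}(L)\to D(\Gr_L),
\]
and divide the argument into two steps.

\emph{Step 1: $\Psi$ is a t-exact equivalence.}
By Theorem~\ref{thm:line} and Lemma~\ref{lem:CT}, we have $\Psi(\sfR_L(xw\bullet0))\cong\cJ^L_x$ for all $x\in W_{L,\ex}$. Since $w(A^+)\subset A_L^+$, the weight $xw\bullet0$ is dominant for $L$ exactly when $x\in W_{L,\ex}^+$. For such $x$, let $\sfM_x$ and $\sfN_x$ be the Weyl and induced $L$-modules with this highest weight. By~\eqref{eqn:kempf} and Lemma~\ref{lem:standard}, both applied to $L$, we have
\begin{equation}\label{eqn:psi}
\Psi(\sfM_x)\cong\cM^L_x,\qquad\Psi(\sfN_x)\cong\cN^L_x .
\end{equation}

The spaces $\Hom^\bullet(\sfM_x,\sfN_y)$ and $\Hom^\bullet(\cM^L_x,\cN^L_y)$ vanish for $x\neq y$, and are one-dimensional and in degree $0$ for $x=y$. Let $f:\sfM_x\to\sfN_x$ be nonzero. Its cone lies in the triangulated subcategory generated by the $\sfN_y$ with $y\neq x$. So the cone of $\Psi(f)$ is killed by $\Hom^\bullet(\cM_x^L,-)$, which forces $\Psi(f)\neq0$.

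In each of the two categories, the standard objects generate and so do the costandard ones. It follows that $\Psi$ is an equivalence. In both categories, an object lies in degrees $\leq0$ if and only if it has no morphisms of negative degree to costandard objects. Dually, the condition of lying in degrees $\geq0$ is detected by standard objects. So $\Psi$ is t-exact by~\eqref{eqn:psi}. We define $\FM_{L,w}$ to be its restriction to the hearts.

\emph{Step 2: $\CT_w\circ\FM\cong\Psi\circ\mathsf C_w$.}
Fix $\chi\in\X/\Z\Phi_L$, and let $\Sigma\subset\X$ be the ideal generated by $\chi$. An element lying between two elements of $\chi$ belongs to $\chi$, so $\Sigma\smallsetminus\chi$ is also an ideal. Lemma~\ref{lem:basis}\eqref{it:projection}, applied to the basis $(\sfR(t_\kappa w\bullet0))_\kappa$, thus provides a functor $\pi_\chi:\Db\Rep_0(G)\to\sfD_\chi$.

The functors $\mathsf C_w^\chi$ and $\CT_w^\chi\circ\FM$ both kill $\sfR(t_\kappa w\bullet0)$ for $\kappa\notin\chi$. For the first this follows from Proposition~\ref{prop:rep-parabolic}, and for the second from Theorem~\ref{thm:line} and Lemma~\ref{lem:CT}. So neither changes when it is composed with $\pi_\chi$. By Proposition~\ref{prop:rep-parabolic}, the functor $\RInd\circ\mathsf C_w^\chi$ is isomorphic to the identity on $\sfD_\chi$. Hence
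\[
\pi_\chi\cong\RInd\circ\mathsf C_w^\chi\circ\pi_\chi\cong\RInd\circ\mathsf C_w^\chi ,
\]
and therefore
\[
\CT_w^\chi\circ\FM\cong\CT_w^\chi\circ\FM\circ\pi_\chi\cong\Psi\circ\mathsf C_w^\chi .
\]
We now sum over $\chi$ and take cohomology in degree $-m$, using the t-exactness of $\Psi$.
\end{proof}

\section{Dimensions of cohomology spaces}\label{sec:dim}

\subsection{Simple modules and Weyl modules}

\begin{proof}[Proof of Corollary~\ref{cor:main}\eqref{it:simple}--\eqref{it:weyl}]
If $x\bullet0$ is restricted, then $\sfL(x\bullet0)$ is a simple object of $\Mod(\g,B)$. The proposition in~\cite[\S2.7]{RS}, which holds in any characteristic, identifies $\Ext^m_{\Mod(\g,B)}(\sfL(x\bullet0),\nabla(\lambda))$ with the $m$-th extension group of $T$-equivariant $\g$-modules from $\cU(\g)\otimes_{\cU(\n)}\bk_\lambda$ to $\sfL(x\bullet0)$. The latter is $\rH^m(\n,\sfL(x\bullet0))_\lambda$, so~\eqref{it:simple} follows from Theorem~\ref{thm:main}.

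For~\eqref{it:weyl}, apply Theorem~\ref{thm:main} to $\sfM(x\bullet0)$, whose image under $\FM$ is the extension by zero of $\bk_{Y_x}[\ell(x)]$.
\end{proof}

\begin{exm}
Let $G=\mathrm{SL}_2$ and $x\bullet0=p$, so that $Y_x$ is an affine line. The nonempty intersections $Y_x\cap S_y$ are $\mathbb A^1$, $\mathbb G_{\mathrm m}$ and a point. They occur for $y\bullet0=p$, $p-2$ and $-p-2$, where $d(y)=1$, $0$ and $-2$. So the corollary says that $\rH^0(\n,\sfM(p))$ has weights $p$ and $p-2$, and that $\rH^1(\n,\sfM(p))$ has weights $p-2$ and $-p-2$. This agrees with the formula $e\cdot f^{(i)}v_+=(p-i+1)f^{(i-1)}v_+$, where $v_+$ is a highest weight vector.
\end{exm}

\subsection{Parity complexes}\label{ss:parity}

Let $\mathcal H_\ex$ be the Hecke algebra of $W_\ex$, in the normalization of~\cite{So}. The periodic module $\mathcal P$ has a $\Z[v^{\pm1}]$-basis $(A_y:y\in W_\ex)$. The right action is given by $A_yH_\omega=A_{y\omega}$ for $\omega\in\Omega$ and, for $s\in S_\aff$, by
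\[
A_y\underline H_s=\begin{cases}A_{ys}+vA_y&\text{if }d(ys)>d(y),\\ A_{ys}+v^{-1}A_y&\text{if }d(ys)<d(y).\end{cases}
\]
Let $\varphi$ be the morphism of $\mathcal H_\ex$-modules from the spherical module to $\mathcal P$ which sends the canonical generator to $\sum_{w\in W}v^{\ell(w)}A_w$.

The spherical module is the split Grothendieck group of parity complexes in $D_I(\Gr)$. The shift $[1]$ acts by $v$. Convolution with $j_{\omega*}$ acts by $H_\omega$, and convolution with the intersection cohomology complex $\mathcal B_s$ of the Schubert curve of $s$ acts by $\underline H_s$. The classes $[\cE_x]$ form the $p$-canonical basis. We define the polynomials ${}^p p_{y,x}\in\Z[v^{\pm1}]$ by
\[
\varphi([\cE_x])=\sum_y{}^p p_{y,x}\,A_y .
\]
For $x\bullet0$ restricted, this is the construction of the $p$-canonical basis of the periodic module by Riche--Williamson~\cite{RW}. With the Kazhdan--Lusztig basis in place of the $p$-canonical one, it gives the periodic polynomials of Lusztig~\cite{Lu}.

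\begin{proof}[Proof of Corollary~\ref{cor:main}\eqref{it:parity}]
For $\cF\in D_I(\Gr)$ set
\[
\mathrm{ch}(\cF)=\sum_{y,m}\dim\rH^{-m}(\sfF_y(\cF))\,v^mA_y .
\]
Since $\cE_x$ is Verdier self-dual, $\rH^{-m}(\sfF_y(\cE_x))$ is dual to $\rH_c^{m+d(y)}(S_y,\cE_x)$. By Theorem~\ref{thm:main}, we must therefore show that $\mathrm{ch}$ and $\varphi$ agree on parity complexes. It is enough to consider the objects $\IC_e\star\mathcal B_{s_1}\star\dots\star\mathcal B_{s_r}\star j_{\omega*}$, whose classes span the spherical module. The last factor is a translation, and we omit it.

We prove by induction on $r$ that $\cF=\IC_e\star\mathcal B_{s_1}\star\dots\star\mathcal B_{s_r}$ satisfies $\mathrm{ch}(\cF)=\varphi([\cF])$, and that $\sfF_y(\cF)$ is concentrated in degrees congruent to $d(y)+r$ modulo $2$. The point $o$ lies in $S_y$ only for $y\in W$, and then $\sfF_y(\IC_e)=\bk[\ell(y)]$. This settles the case $r=0$.

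Assume the claims for $\cF$, and let $s\in S_\aff$. We convolve $\cF$ with the distinguished triangles
\[
\mathcal B_s\to j_{s*}\to j_{e*}\xrightarrow{[1]},\qquad j_{e*}\to j_{s!}\to\mathcal B_s\xrightarrow{[1]},
\]
and apply $\sfF_y$. Lemma~\ref{lem:intertwine}\eqref{it:shift}, used for $\cF$ in the first case and for $\cF\star j_{s!}$ in the second, gives distinguished triangles
\begin{align*}
&\sfF_y(\cF\star\mathcal B_s)\to\sfF_{ys}(\cF)\to\sfF_y(\cF)\xrightarrow{[1]}&&\text{if }d(ys)<d(y),\\
&\sfF_y(\cF)\to\sfF_{ys}(\cF)\to\sfF_y(\cF\star\mathcal B_s)\xrightarrow{[1]}&&\text{if }d(ys)>d(y).
\end{align*}
The morphisms between $\sfF_y(\cF)$ and $\sfF_{ys}(\cF)$ vanish by parity. So $\sfF_y(\cF\star\mathcal B_s)$ is $\sfF_{ys}(\cF)\oplus\sfF_y(\cF)[-1]$ in the first case and $\sfF_{ys}(\cF)\oplus\sfF_y(\cF)[1]$ in the second. This proves the parity claim, and shows that $\mathrm{ch}(\cF\star\mathcal B_s)=\mathrm{ch}(\cF)\underline H_s$.
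\end{proof}

\subsection{Other blocks}\label{ss:singular}

Let $\mu\in\X$ satisfy $0\leq\langle\mu+\rho,\alpha^\vee\rangle\leq p$ for all $\alpha\in\Phi^+$, and let $\mathsf T_\mu^0$ be the translation functor from the block of $\mu$ to that of $0$. The following statement extends Theorem~\ref{thm:main} to all finite-dimensional $G$-modules.

\begin{cor}
Let $M$ be a $G$-module whose composition factors have highest weights in $W_\aff\bullet\mu$. Then the weights of $\rH^\bullet(\n,M)$ lie in $W_\aff\bullet\mu$, and for $y\in W_\aff$ we have
\[
\rH^m(\n,M)_{y\bullet\mu}\cong\rH_c^{m+d(y)}\bigl(S_y,\FM(\mathsf T_\mu^0M)\bigr).
\]
\end{cor}

\begin{proof}
Since $p\X\cap\Z\Phi=p\Z\Phi$, two weights which are conjugate under $W_\ex$ and congruent modulo $\Z\Phi$ are conjugate under $W_\aff$. So the first claim follows from Lemma~\ref{lem:extremal}\eqref{it:CO} and~\eqref{eqn:poincare}.

Let $V$ be the simple module with extremal weight $-\mu$. Applying the first claim to each block component of $V\otimes M$, we get
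\[
\rH^m(\n,\mathsf T_\mu^0M)_{y\bullet0}=\rH^m(\n,V\otimes M)_{y\bullet0}.
\]
Filter $V$ by $B$-submodules with one-dimensional subquotients. A subquotient of weight $\eta$ contributes $\rH^\bullet(\n,M)_{y\bullet0-\eta}$, which vanishes unless $y\bullet0-\eta\in W_\aff\bullet\mu$. By~\cite[Lemma~II.7.7]{Jan}, exactly one weight $\eta$ of $V$ has this property. It has multiplicity one, and $y\bullet0-\eta=y\bullet\mu$. So the space above is $\rH^m(\n,M)_{y\bullet\mu}$, and Theorem~\ref{thm:main} concludes the proof.
\end{proof}

\end{document}
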